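# Levi restriction of spherical perverse sheaves from one Chern class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macerato identified the equivariant cohomology of the regular sheaf on an affine Grassmannian, with supports in the Grassmannian of a Levi subgroup, with the ring of functions on a Whittaker-twisted cotangent bundle of the dual group. We give a short proof: both sides are sums of kernels of the same explicit operators. The torus case, due to Ginzburg and Riche, is not assumed, and follows as a special case.

## 1. Introduction

Let $G$ be a connected complex reductive group, $L$ a Levi subgroup, and $i:\mathrm{Gr}_L\to\mathrm{Gr}_G$ the inclusion. Macerato [M, Theorems 1.5.2 and 4.4.5] proved that

$$H^*_{L(\mathcal O)}(\mathrm{Gr}_L,\,i^{!,\natural}\mathcal F_{\rm reg})\;\cong\;\mathbb C\big[T^*(\check G/(\check U,\psi_L))\big]\tag{1}$$

as graded $H_L^*(\mathrm{pt})$-algebras. The isomorphism respects the actions of $\check G$ and of the regular centralizer of $\check L$. It is characterized by its compatibility with parabolic restriction.

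**Previous proofs.** I know of three.

* Macerato starts from the case $L=T$, which Ginzburg and Riche [GR] proved by reduction to computations in rank one. He glues two localized isomorphisms. He obtains multiplicativity from nearby cycles and hyperbolic localization, and equivariance for the regular centralizer from the proof of derived Satake [BF].
* Ginzburg [G3, §2.1] treats any homomorphism of connected reductive groups, using universal centralizers and an Ext–Hom theorem for pointwise pure sheaves. He notes that his isomorphism differs in general from Macerato's, which is normalized by parabolic restriction.
* Macerato, Wei and Yu [MWY] add loop rotation. They also start from [GR] and [BF], and glue.

**What is new.** The theorem is Macerato's; the proof is new. Let $\mathcal F_V$ be the perverse sheaf attached to a representation $V$ of $\check G$. Its $T$-equivariant cohomology is the space of polynomial maps from the dual Cartan subalgebra to $V$. On this space the first Chern class of a determinant bundle acts by $e+h$, where $e$ is a principal nilpotent and $h$ is the variable. We embed the $V$-part of each side of (1) in this space:

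* on the left, we forget supports;
* on the right, we evaluate at $e+h$.

Propositions 2 and 5 show that the two images coincide. Each consists of the Weyl invariants for $L$ in the kernels of explicit polynomials in $e+h$. Both embeddings respect products, so the algebra isomorphism follows at once.

We do not use the Ginzburg–Riche theorem, derived Satake, an Ext–Hom theorem, the computation of the homology ring of $\mathrm{Gr}_G$, or any result of [M]. Nothing is glued, each $\mathcal F_V$ is treated separately, and no hypothesis on the derived group is needed. We do not address loop rotation or non-Levi subgroups.

**Borrowed ideas.** The weight argument in Lemma 1, the link between fixed points and eigenspaces, and the use of the map that forgets supports are due to Ginzburg [G1, G2, G3]. Treating the roots inside and outside $L$ separately comes from [M]. Lemma 3 is a form of the known description of total equivariant cohomology [BF, YZ]; we include a proof.

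## 2. Notation and standard facts

Coefficients are complex. Put $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $\mathrm{Gr}=\mathrm{Gr}_G$. Fix $T\subset B\subset P$, where $P$ has Levi factor $L\supset T$. Let $U^-$ be the unipotent radical of $B^-$, and let $W\supset W_L$ be the Weyl groups.

On the dual side, $\check P=\check L\ltimes\check N$ is the corresponding parabolic, $\check U^-\supset\check U_L^-$ are the negative maximal unipotent subgroups of $\check G\supset\check L$, and $Z$ is the centre of $\check L$. **Gothic letters denote Lie algebras of dual groups.** We write $g\cdot y$ for the adjoint action. Let $\Phi\supset\Phi_L$ be the roots of $\check G\supset\check L$, inside $\Lambda=X_*(T)=X^*(\check T)$.

A coset $\chi\in\Lambda/\mathbb Z\Phi_L$ labels both a character of $Z$ and the component $\mathrm{Gr}_L^\chi$ containing the points $t^\mu$, $\mu\in\chi$. The sums $2\rho$ and $2\rho_L$ of the positive roots of $G$ and $L$ are cocharacters of $\check T$. Their difference $\delta=2\rho-2\rho_L$ takes values in $Z$ and has positive weights on $\mathfrak n$.

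Let $V$ be a finite-dimensional $\check G$-module, so that $H^*(\mathrm{Gr},\mathcal F_V)=V$. Put $V_\chi=\bigoplus_{\mu\in\chi}V_\mu$, with projection $\mathrm{pr}_\chi:V\to V_\chi$. For a $T$-stable locally closed subset $i_S:S\hookrightarrow\mathrm{Gr}$, write

$$H_T[S]=H_T^*(S,\,i_S^!\mathcal F_V).$$

Define $H[S]$ and $H_L[S]$ in the same way. Equivariant cohomology for $L(\mathcal O)$ agrees with that for $L$, and $H_L^*=(H_T^*)^{W_L}$. Put $R=H_T^*(\mathrm{pt})$ and $R_L=R^{W_L}$, and let $R_+\subset R$ be the ideal of elements of positive degree.

**(F1) Semi-infinite orbits** [MV, §3; YZ, Lemma 2.2]. The orbit $S_\mu=U^-(\mathcal K)t^\mu$ has closure $\bigcup_{\nu\ge\mu}S_\nu$. We have $H[S_\mu]=V_\mu$, concentrated in degree $\langle2\rho,\mu\rangle$. For degree reasons, each $v\in V_\mu$ extends uniquely to a class of that degree in $H_T[\overline{S_\mu}]$. For every locally closed union $S$ of orbits, these classes give

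$$H_T[S]=\bigoplus_{S_\mu\subset S}V_\mu\otimes R.$$

Pushforward from a closed union is the inclusion of summands, and restriction to an open union is the projection. In particular, $H_T[\mathrm{Gr}]=V\otimes R$.

**(F2) Products** [PS, Chapter 8; YZ, §2]. Let $K\subset G$ be a maximal compact subgroup containing that of $T$. The group $\Omega$ of based polynomial loops in $K$ maps homeomorphically onto $\mathrm{Gr}$, and the loops in $K\cap L$ map onto $\mathrm{Gr}_L$. Thus $\Omega$ is a section of $G(\mathcal K)\to\mathrm{Gr}$, stable under conjugation by $K$, which restricts to such a section for $L$. It untwists convolution for both groups at once:

$$\mathcal F\star\mathcal F'=m_*(\mathcal F\boxtimes\mathcal F'),$$

equivariantly for the compact group, where $m$ is multiplication of loops.

Under (F1), the cross product of classes is the obvious map
$$(V\otimes R)\otimes_R(V'\otimes R)\to V\otimes V'\otimes R.$$
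This is [YZ, Lemma 2.4]. The product there is defined by fusion, and the same section trivializes the fusion family; see the proof of [YZ, Proposition 2.7].

**(F3) The Chern class** [G2; YZ, §5]. Let $c\in H_G^2(\mathrm{Gr})$ be the first Chern class of the ample determinant bundle of a faithful representation of $G$. Up to sign, $\mu\mapsto c|_{t^\mu}$ is given by the trace form. It therefore extends to a $W$-equivariant isomorphism $\mathfrak t^*\to H_T^2(\mathrm{pt})$.

We use this to identify $R=\mathbb C[\mathfrak t]$. Then $c|_{t^\mu}=\mu$, and each root of $G$ becomes a nonzero multiple of the corresponding element of $\Phi$. On $V\otimes R=\mathrm{Map}(\mathfrak t,V)$ we have

$$(cs)(h)=(e+h)\,s(h),\qquad e=\sum_{\alpha\text{ simple}}e_\alpha,\quad 0\ne e_\alpha\in\mathfrak g_\alpha.\tag{2}$$

The usual argument works for every reductive $G$. Restriction to fixed points shows that $m^*c=c\times1+1\times c$. So $c$ is a derivation of the tensor functor $V\mapsto V\otimes R$, that is, an element of $\mathfrak g\otimes R$. It has degree $2$, preserves each $H_T[\overline{S_\mu}]$, and acts by $\mu$ on $H_T[S_\mu]$. This gives the form (2), and hard Lefschetz for $V=\mathfrak g$ gives $e_\alpha\neq0$.

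Let $e_L$ be the component of $e$ in $\mathfrak l$, so that $e-e_L\in\mathfrak n$.

**(F4) Parity and localization** [Lu; GKM, Theorem 6.2]. The costalks of a simple $\mathcal F_V$ lie in degrees of one parity, and $\mathrm{Gr}_L$ is paved by affine spaces, namely its Iwahori orbits. So $H_T[\mathrm{Gr}_L^\chi]$ is a free $R$-module of finite rank, whose reduction modulo $R_+$ is $H[\mathrm{Gr}_L^\chi]$. This includes the cases $L=T$ and $L=G$.

Each Iwahori orbit of $\mathrm{Gr}$ is a linear $T$-space whose weights are roots, and its intersection with $\mathrm{Gr}_L$ is the sum of the weight spaces for the roots of $L$. The localization theorem therefore gives:

* (i) $\bigoplus_\chi H_T[\mathrm{Gr}_L^\chi]\to H_T[\mathrm{Gr}]$ is an isomorphism after inverting $\Phi\setminus\Phi_L$;
* (ii) $\bigoplus_{\mu\in\chi}H_T[t^\mu]\to H_T[\mathrm{Gr}_L^\chi]$ is an isomorphism after inverting $\Phi_L$.

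**(F5) The Kostant slice** [K]. Every element of $e_L+\mathfrak b_L^-$ is regular in $\mathfrak l$. There is an affine subspace $\Sigma\subset e_L+\mathfrak b_L^-$ such that the action map and the adjoint quotient map give isomorphisms

$$\check U_L^-\times\Sigma\xrightarrow{\sim}e_L+\mathfrak b_L^-,\qquad \Sigma\xrightarrow{\sim}\mathfrak t/W_L.$$

For $h\in\mathfrak t$, the elements $e_L+h$ and $h$ have the same image in $\mathfrak t/W_L$. All this applies to $L=G$ as well.

## 3. The theorem

**The dual side.** Put

$$\check U'=\check U_L^-\check N,\qquad Y=e_L+\mathfrak b_L^-+\mathfrak n,\qquad A(V)=\mathrm{Map}_{\check U'}(Y,V),$$

where $\mathrm{Map}_{\check U'}$ denotes equivariant regular maps. Identify $\mathfrak g$ with $\mathfrak g^*$ by the invariant form that extends the identification $\mathfrak t\cong\mathrm{Lie}\,T=\mathfrak t^*$ of (F3). Then $Y=\psi+(\mathfrak u')^\perp$, where $\psi=(e_L,-)$.

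A suitable representative in $\check L$ of the longest element of $W_L$ conjugates $(\check U',\psi)$ to the standard Whittaker datum $(\check U,\psi_L)$. Fix one. Then

$$T^*(\check G/(\check U,\psi_L))=\check G\times^{\check U'}Y.$$

Its coordinate ring is $A(\mathbb C[\check G])$, where $\check G$ acts on $\mathbb C[\check G]$ by right translation. The structures considered in [M] are the following.

* The map $Y\to\mathfrak l\to\mathfrak t/W_L$ makes $A(V)$ an $R_L$-module.
* The action $(\zeta\phi)(y)=\zeta\,\phi(\zeta^{-1}\cdot y)$ of $Z$ has weight spaces $A(V)_\chi$.
* For $\sigma=2\rho_L$ or $2\rho$, the *$\sigma$-grading* comes from the $\mathbb G_m$-action $(z\phi)(y)=\sigma(z)\,\phi(z^2\sigma(z)^{-1}\cdot y)$.
* The regular centralizer $J\to\Sigma$ has fibres $J_x=Z_{\check L}(x)$. It acts on $A(V)=\mathrm{Map}_{\check N}(\Sigma+\mathfrak n,V)$ by $(j\phi)(x+n)=j\,\phi(x+j^{-1}\cdot n)$.

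**The geometric side.** We study $H_L[\mathrm{Gr}_L]=H_L^*(\mathrm{Gr}_L,i^!\mathcal F_V)$. Products are as in [M, §2.2]: take the twisted external product of classes, then apply the base change map $m_*(i\,\tilde\times\, i)^!\to i^!m_*$. The *normalized* grading, denoted by $\natural$, subtracts $\langle\delta,\chi\rangle$ from degrees on $\mathrm{Gr}_L^\chi$. It leaves products unchanged.

Parabolic restriction is $\mathrm{Res}=q_*r^!$ for the diagram $\mathrm{Gr}_L\xleftarrow{q}\mathrm{Gr}_{P^-}\xrightarrow{r}\mathrm{Gr}$. The sheaf $\mathrm{Res}^\natural\mathcal F_V$ is perverse and corresponds to $V|_{\check L}$ [BR, §15]. The component of $\mathrm{Gr}_{P^-}$ over $\mathrm{Gr}_L^\chi$ is $S_\chi=\bigcup_{\mu\in\chi}S_\mu$, so

$$H_T^*(\mathrm{Gr}_L^\chi,\mathrm{Res}\,\mathcal F_V)=H_T[S_\chi]=V_\chi\otimes R.\tag{3}$$

Since $S_\mu$ is the preimage under $q$ of the corresponding orbit for $L$, this is the trivialization (F1) for the group $L$. By (2), $c$ acts on it by $e_L+h$. Enlarging supports from $\mathrm{Gr}_L^\chi$ to $S_\chi$ defines

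$$\xi:H_L[\mathrm{Gr}_L]\to H_L^*(\mathrm{Gr}_L,\mathrm{Res}\,\mathcal F_V).$$

The target has the usual identification $\Upsilon$ with $\mathrm{Map}(\Sigma,V)=V\otimes R_L$. Explicitly, by Lemma 3 below applied with $G=L$, its elements are exactly the maps $h\mapsto\theta(e_L+h)$ with $\theta\in\mathrm{Map}_{\check U_L^-}(e_L+\mathfrak b_L^-,V)$. The map $\Upsilon$ sends such an element to $\theta|_\Sigma$.

Finally, cup products give an action of the flat $R_L$-group scheme $\mathcal A=\mathrm{Spec}\,H_*^L(\mathrm{Gr}_L)$ on the functor $H_L^*(\mathrm{Gr}_L,-)$. On spherical perverse sheaves it acts by tensor automorphisms commuting with $c$. This defines the Yun–Zhu homomorphism $\mathcal A\to J$ [YZ, §3], by which [M] identifies these two group schemes.

> **Theorem.** There is a unique map $\Theta_V:H_L[\mathrm{Gr}_L]\to A(V)$ such that
> $$\Theta_V(x)|_\Sigma=\Upsilon(\xi(x))\quad\text{for all }x.\tag{4}$$
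> It is an isomorphism of $R_L$-modules, natural in $V$, with the following properties.
>
> (a) It takes $H_L[\mathrm{Gr}_L^\chi]$ onto $A(V)_\chi$.
>
> (b) It takes the cohomological grading to the $2\rho$-grading, and the normalized grading to the $2\rho_L$-grading.
>
> (c) It respects products and units.
>
> (d) It is equivariant with respect to $\mathcal A\to J$.

Pass to direct limits and take $V=\mathbb C[\check G]$. Left translations are automorphisms of this representation, so naturality gives $\check G$-equivariance. We obtain (1) with all the compatibilities of [M, Theorems 1.5.2 and 4.4.5]; equation (4) is the commutative square of the latter. For irreducible $V$ we obtain [M, Corollary 1.5.4].

*Conventions.* Our signs are those of [MV, GR]. In [M] the parabolic defining $\mathrm{Res}$ is called $P$, and the shift accordingly has the opposite sign. For the gradings to match, already when $L=T$, the group $\check P$ must be dual to the opposite of that parabolic, as it is here. Also, $W_L$ does not act on $V\otimes R$ through $R$ alone. Our description of $\Upsilon$ makes explicit the passage to $W_L$-invariants in [M, Construction 4.4.3].

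## 4. The geometric side as a kernel

Define

$$E_\chi=\Big\{s\in\mathrm{Map}(\mathfrak t,V)\ :\ \prod_{\mu\in\chi,\ V_\mu\ne0}\big(e+h-\mu(h)\big)\,s(h)=0\ \text{ for all }h\Big\}.$$

Over $Q=\mathrm{Frac}\,R$, the operator $c=e+h$ is diagonalizable, and its eigenvalues are the weights of $V$. So $E_\chi$ is the intersection of $V\otimes R$ with the sum of the eigenspaces for $\mu\in\chi$. In particular, the sum of the $E_\chi$ is direct.

Let $\gamma:H_T[\mathrm{Gr}_L]\to H_T[\mathrm{Gr}]=V\otimes R$ be the map that forgets supports.

**Lemma 1.** *The map $H_T[t^\mu]\to H_T[\mathrm{Gr}]$ is a split injection of $R$-modules.*

*Proof.* Both modules are graded free by (F4). By graded Nakayama, it suffices to show that $H[t^\mu]\to H[\mathrm{Gr}]$ is injective. We may assume that $\mathcal F=\mathcal F_V$ is the intersection complex of a Schubert variety $X$ containing $t^\mu$. It underlies a pure Hodge module, say of weight $w$ [Sa].

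Loop rotation contracts the open cell $\ker(G[t^{-1}]\to G)\,t^0$ to $t^0$. Translate this cell by $t^\mu$ and intersect with $X$. This gives an affine open neighbourhood $O$ of $t^\mu$ in $X$, contracted to $t^\mu$ by a cocharacter of $T\times\mathbb G_m^{\rm rot}$. The sheaf $\mathcal F$ is equivariant for this action. The contraction lemma [Sp] then says that $H^k[t^\mu]\to H_c^k(O,\mathcal F)$ is an isomorphism. Hence there is an exact sequence of mixed Hodge structures

$$H^{k-1}(X\setminus O,\mathcal F)\to H^k[t^\mu]\to H^k(X,\mathcal F).$$

The first term has weights $\le w+k-1$, because $X\setminus O$ is projective. The second is a costalk, so it has weights $\ge w+k$. The first arrow is therefore zero. ∎

**Proposition 2.** *The map $\gamma$ takes $H_T[\mathrm{Gr}_L^\chi]$ isomorphically onto $E_\chi$. Hence it takes $H_L[\mathrm{Gr}_L^\chi]$ isomorphically onto $E_\chi^{W_L}$.*

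*Proof.* Put $M=H_T[\mathrm{Gr}_L^\chi]$ and $H=H_T[\mathrm{Gr}]$. By (F4),

$$H\otimes_RQ=\bigoplus_{\mu}H_T[t^\mu]\otimes_RQ,\qquad M\otimes_RQ=\bigoplus_{\mu\in\chi}H_T[t^\mu]\otimes_RQ,$$

and $c$ acts on $H_T[t^\mu]$ by $\mu$. Since $M$ is free, $\gamma$ embeds it in $E_\chi$ with torsion quotient.

It remains to show that $H/M$ is torsion-free. Equivalently, $M/pM\to H/pH$ must be injective for every irreducible $p\in R$. Since $M$ is free, this can be checked after tensoring with the field $k=\mathrm{Frac}(R/p)$.

If $p$ is not proportional to a root in $\Phi\setminus\Phi_L$, injectivity follows from (F4)(i).

Otherwise $p$ is a linear form outside the span of $\Phi_L$. So every nonzero element of $\mathbb Z\Phi_L$ remains nonzero in $k$. By (F4)(ii),

$$M\otimes_Rk=\bigoplus_{\mu\in\chi}H_T[t^\mu]\otimes_Rk.$$

Each summand injects into $H\otimes_Rk$ by Lemma 1. The images are linearly independent, because $c$ acts on them by the scalars $\mu\in\chi$, which are pairwise distinct in $k$. ∎

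## 5. The dual side as the same kernel

We first describe the $W_L$-invariants in $H_T[\mathrm{Gr}]=V\otimes R$.

**Lemma 3.** *The map $\theta\mapsto(h\mapsto\theta(e+h))$ identifies $\mathrm{Map}_{\check U_L^-}(e+\mathfrak b_L^-,V)$ with $H_T[\mathrm{Gr}]^{W_L}$.*

*Proof.* The action of $w\in W$ on $H_T[\mathrm{Gr}]$ is semilinear over $R$, natural in $V$, and compatible with products. By Tannaka duality, there is a morphism $g_w:\mathfrak t\to\check G$ such that

$$(ws)(h)=g_w(h)\,s(w^{-1}h).$$

The action preserves degrees, and it is trivial modulo $R_+$ because $G$ is connected. So $g_w(h)-1$ strictly lowers degrees in every $V$, and hence $g_w(h)\in\check U^-$. The action also commutes with $c$, so

$$g_w(h)\cdot(e+w^{-1}h)=e+h.\tag{5}$$

This determines $g_w(h)$, since $\check U^-$ acts freely on $e+\mathfrak b^-$ by (F5).

The group $\check U_L^-$ fixes $e-e_L$, because a difference of distinct simple roots is not a root. So (F5) gives an equivariant isomorphism $e+\mathfrak b_L^-\cong\check U_L^-\times\mathfrak t/W_L$. Write $e+h$ as $(a(h),\bar h)$ in these coordinates. For $w\in W_L$, the element $a(h)a(w^{-1}h)^{-1}$ satisfies (5), so it equals $g_w(h)$.

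Therefore $s$ is $W_L$-invariant exactly when $h\mapsto a(h)^{-1}s(h)$ descends to $\mathfrak t/W_L$. This is the assertion. ∎

Next we need a fact about conjugacy classes.

**Lemma 4.** *Let $\alpha\in\Phi^+\setminus\Phi_L$. Suppose that $\pm\alpha$ are exactly the roots vanishing at $h\in\mathfrak t$. Then the $Z\check N$-orbit of $e+h$ is dense in $e_L+h+\mathfrak n$.*

*Proof.* The elements of $e_L+h+\mathfrak n$ that are regular in $\mathfrak g$ form an open set containing $e+h$. We show that they lie in one orbit.

Since $h$ is regular in $\mathfrak l$, an element of $\check L$ conjugates $e_L+h$ to $h$. This element normalizes $Z\check N$ and $\mathfrak n$, so we may work in $h+\mathfrak n$ instead.

By Jordan decomposition in $\mathfrak t+\mathfrak n$, every element of $h+\mathfrak n$ is $\check N$-conjugate to $h+x$, with $x\in\mathfrak n$ and $[h,x]=0$. Thus $x\in\mathfrak g_\alpha$. If the element is regular in $\mathfrak g$, then $x\ne0$, because $h$ is not. Finally, $\alpha$ is nontrivial on the identity component of $Z$, so $Z$ is transitive on $\mathfrak g_\alpha\setminus\{0\}$. ∎

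Since $e+\mathfrak t\subset Y$, we can define

$$\mathrm{ev}:A(V)\to V\otimes R,\qquad \mathrm{ev}(\phi)(h)=\phi(e+h).$$

**Proposition 5.** *The map $\mathrm{ev}$ is injective and takes $A(V)_\chi$ onto $E_\chi^{W_L}$. Restriction to $\Sigma$ is also injective on $A(V)$.*

*Proof.* **Step 1: away from the walls.** Put $d=\prod_{\alpha\in\Phi^+\setminus\Phi_L}\alpha\in R_L$. As a function on $Y$, it is $\det(\mathrm{ad}\,y|_{\mathfrak n})$. Where $d(y)\neq0$, the orbit map $\check N\to y+\mathfrak n$ is an isomorphism, and its inverse depends regularly on $y$. Indeed, one solves for the conjugating element along the lower central series of $\mathfrak n$, inverting $\mathrm{ad}\,y$ on each quotient.

By (F5) it follows that $\check U'\cdot\Sigma$ is dense in $Y$, which proves the last assertion. It also follows that $\check N\times(e+\mathfrak b_L^-)\to Y$ is an isomorphism over $\{d\ne0\}$. By Lemma 3, $\mathrm{ev}$ is therefore an injection into $H_T[\mathrm{Gr}]^{W_L}$ that becomes bijective after inverting $d$.

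**Step 2: weights.** Let $\phi\in A(V)_\chi$. Since $Z$ fixes $e_L+h$, we have

$$\phi(e_L+h)\in V_\chi.\tag{6}$$

For generic $h$, the space $V_\chi$ is the sum of the eigenspaces of $e_L+h$ with eigenvalues $\mu(h)$, where $\mu$ runs over the weights of $V$ in $\chi$. Moreover, $e+h$ is then $\check N$-conjugate to $e_L+h$. Equivariance of $\phi$ gives $\mathrm{ev}(\phi)\in E_\chi$.

**Step 3: there are no poles.** Let $s\in E_\chi^{W_L}$. The sum of the $E_\chi$ is direct, so by Steps 1 and 2 we can write

$$fs=\mathrm{ev}(\phi),\qquad \phi\in A(V)_\chi,$$

where $f\in R_L$ divides a power of $d$. Choose $f$ with as few irreducible factors in $R_L$ as possible, and suppose that $p$ is one of them.

The zero set $D\subset\mathfrak t$ of $p$ is a union of hyperplanes $\ker\alpha$ with $\alpha\in\Phi^+\setminus\Phi_L$. The zero set of $\phi$ is closed, is stable under $Z\check U'$, and contains $e+D$. Lemma 4 applies to a dense set of $h\in D$. Hence $\phi$ vanishes on $e_L+D+\mathfrak n$, and so on

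$$\check U_L^-\cdot(e_L+D+\mathfrak n)=\{y\in Y:p(y)=0\}.$$

The equality follows from (F5), which also gives $Y\cong\mathfrak t/W_L\times\check U_L^-\times\mathfrak n$. Thus $p$ is prime in $\mathbb C[Y]$, and it divides $\phi$. The pair $(f/p,\phi/p)$ contradicts the choice of $f$. So $f$ is constant and $s\in\mathrm{ev}(A(V)_\chi)$. ∎

## 6. Proof of the theorem

By Propositions 2 and 5, we have isomorphisms

$$H_L[\mathrm{Gr}_L]\ \xrightarrow{\ \gamma\ }\ \bigoplus_\chi E_\chi^{W_L}\ \xleftarrow{\ \mathrm{ev}\ }\ A(V).$$

Define $\Theta_V=\mathrm{ev}^{-1}\circ\gamma$. It is $R_L$-linear, natural in $V$, and satisfies (a).

**Gradings.** We have $z^2(2\rho)(z)^{-1}\cdot(e+h)=e+z^2h$. So $\mathrm{ev}$ takes the $2\rho$-grading to the cohomological grading of $V\otimes R$, and $\gamma$ preserves cohomological degrees. The two $\mathbb G_m$-actions on $A(V)$ differ by the action of $\delta(z)\in Z$. On $A(V)_\chi$, the $2\rho_L$-degree is therefore the $2\rho$-degree minus $\langle\delta,\chi\rangle$. This proves (b).

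**Products.** In the model (F2), the product of two classes supported on $\mathrm{Gr}_L$ is their cross product, with its support enlarged from $\mathrm{Gr}_L\times\mathrm{Gr}_L$ to $m^{-1}(\mathrm{Gr}_L)$. Cross products commute with forgetting supports, so $\gamma$ is multiplicative. So is $\mathrm{ev}$, being a restriction of functions. Both send the unit to $1\in R$ when $V$ is trivial. This proves (c).

**Parabolic restriction.** Let $x\in H_L[\mathrm{Gr}_L^\chi]$ and $\phi=\Theta_V(x)$. The class $x$ has an image in $H_T[\overline{S_\chi}]$. Its pushforward to $\mathrm{Gr}$ is $\gamma(x)$, and its restriction to the open subset $S_\chi$ is $\xi(x)$. By (F1) and (3),

$$\xi(x)(h)=\mathrm{pr}_\chi\,\gamma(x)(h)=\mathrm{pr}_\chi\,\phi(e+h).$$

Since $\phi$ has weight $\chi$, the function $\mathrm{pr}_\chi\phi$ is constant on $Z$-orbits. Also $\delta(z)\cdot(e+h)\to e_L+h$ as $z\to0$. Together with (6), this gives

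$$\xi(x)(h)=\mathrm{pr}_\chi\,\phi(e_L+h)=\phi(e_L+h).$$

By the definition of $\Upsilon$, this is (4). Uniqueness holds because restriction to $\Sigma$ is injective.

**The regular centralizer.** The map $\xi$ is induced by a morphism of complexes on $\mathrm{Gr}_L$, so it is $\mathcal A$-equivariant. The map $\Upsilon$ is equivariant by the definition of $\mathcal A\to J$. Restriction $A(V)\to\mathrm{Map}(\Sigma,V)$ is $J$-equivariant, as one sees by setting $n=0$ in the formula for the action. It is injective, and remains so after tensoring with the flat $R_L$-algebra $H_*^L(\mathrm{Gr}_L)$. Hence (4) implies (d). ∎

For $L=T$, the theorem is [GR, Theorem 2.3.1].
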